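\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
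\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\chr}{char}

\numberwithin{equation}{section}

\begin{document}

\title{Noether's theorem and numerical connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Max Noether's theorem does not extend from $3$-connected curves on smooth surfaces to $3$-connected Gorenstein curves.
Over any algebraically closed field and for any $m$, we construct irreducible numerically $m$-connected Gorenstein curves whose canonical bundle is very ample but not normally generated.
For $m=3$ there is an example of genus $10$ which satisfies the connectedness inequality for all strict subcurves, generically Gorenstein or not.
In characteristic zero it is a limit of smooth canonical curves.
In characteristic two there is also an example of genus $7$ which is a local complete intersection in a smooth threefold.
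\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Max Noether, the canonical ring
\[
R(C)=\bigoplus_{d\ge0}H^0(C,\omega_C^{d})
\]
of a smooth non-hyperelliptic curve $C$ is generated in degree one.
The theorem remains true for integral Gorenstein curves (see \cite{KM09}), and Gagliardi and Martins~\cite{GM22} proved a version for all integral curves.
Bayer and Eisenbud~\cite{BE95} established it for non-hyperelliptic ribbons on the projective line.

For reducible or non-reduced curves some connectedness hypothesis is needed.
Catanese, Franciosi, Hulek, and Reid~\cite{CFHR99} defined \emph{numerical $m$-connectedness} for an arbitrary Gorenstein curve $C$ by the inequality
\begin{equation}\label{e:conn}
\deg\omega_C|_B-(2p_a(B)-2)\ge m
\end{equation}
for all generically Gorenstein subcurves $B\subsetneq C$.
They proved that $\omega_C$ is very ample if $C$ is $3$-connected and not a double cover of $\PP^1$.

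Franciosi~\cite{Fra13} obtained Noether's theorem for even $4$-connected non-hyperelliptic curves on smooth surfaces.
Franciosi and Tenni~\cite{FT14} then proved it for all $3$-connected non-hyperelliptic curves that lie on a smooth surface or are reduced with planar singularities, in any characteristic.
They also gave a double curve whose canonical bundle is very ample but not normally generated (see \cite[Exa.~3.4]{FT14}).
That curve is not $3$-connected, and they took this as evidence that $3$-connected curves are the natural generalization of smooth ones with respect to the canonical embedding.
Their work leaves open whether Noether's theorem holds in the generality of \cite{CFHR99}, that is, for all $3$-connected non-hyperelliptic Gorenstein curves.

\medskip

In this paper, we answer this question in the negative.
In fact, no amount of connectedness is sufficient.
For any $m$ there is an irreducible $m$-connected Gorenstein curve whose canonical bundle is very ample but not normally generated.
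This remains so if \eqref{e:conn} is required for all strict subcurves up to any fixed generic Cohen--Macaulay type (see Corollary~\ref{c:high}).

For $m=3$ the answer is negative even if \eqref{e:conn} is required for \emph{all} strict subcurves.
There is such a curve of genus $10$ supported on a smooth plane cubic (see Theorem~\ref{t:ell}).
In characteristic zero it is a flat limit of smooth canonical curves (see Theorem~\ref{t:smooth}).
In characteristic two there is a similar curve of genus $7$ which is a local complete intersection in a smooth threefold.
So the word ``surface'' in the theorem of Franciosi and Tenni cannot be replaced by ``threefold''.

Our curves are \emph{quadratic thickenings} of a smooth curve $Y$ (see Definition~\ref{d:thick}).
They are built from a line bundle $L$ and a vector bundle $Q$ which is self-dual with values in $\omega_Y\otimes L^{-1}$.
Duality translates both sides of the problem into properties of $Q$.
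Strict subcurves correspond to subbundles of $Q$, and \eqref{e:conn} becomes a bound on their degree (see Proposition~\ref{p:sub}).
If $Q$ has no non-zero sections, then the quadratic generators of the canonical ring are given by
\[
R(C)_2/R(C)_1R(C)_1\cong\Hom(M,Q)^*,
\]
where $M$ is the kernel of the evaluation map of $L$ (see Theorem~\ref{t:gen}).
We then choose $Q$ to contain $M$ as a summand.

We begin by fixing the notions of connectedness and by deriving the facts on kernel bundles that we need in arbitrary characteristic (see \S\ref{s:pre}).

\section{Preliminaries}\label{s:pre}

We work over an algebraically closed field $k$, of any characteristic unless stated otherwise.
A \emph{curve} is a non-empty projective Cohen--Macaulay scheme of pure dimension one.
A \emph{subcurve} is a closed subscheme which is a curve.
The arithmetic genus of a curve $C$ is $p_a(C):=1-\chi(\OO_C)$, and the degree of a line bundle $L$ on $C$ is $\deg L:=\chi(L)-\chi(\OO_C)$.

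We write $V^*$ for the dual of a vector space, $F^\vee$ for the dual of a vector bundle, and $F(p)$ for the fiber of a vector bundle at a point $p$ in \S\ref{s:smooth}.
A subbundle is a subsheaf with locally free quotient.

\subsection{Numerical connectedness}

Let $C$ be a Gorenstein curve with canonical ring $R=R(C)$.
Part~\eqref{d:conn-b} of the following definition with $t=1$ is \cite[Def.~3.1]{CFHR99}.

\begin{dfn}\label{d:conn}\
\begin{enumerate}[label=(\alph*), ref=\alph*]

\item\label{d:conn-a} For a subcurve $B\subset C$ we set
\[
\mu_C(B):=\deg\omega_C|_B-(2p_a(B)-2)=\chi(\omega_C|_B)+\chi(\OO_B).
\]
The \emph{generic type} of $B$ is the largest socle dimension of its local rings at generic points.
It equals $1$ if and only if $B$ is generically Gorenstein.

\item\label{d:conn-b} We call $C$ \emph{$m$-connected up to type $t$} if $\mu_C(B)\ge m$ for all subcurves $B\subsetneq C$ of generic type at most $t$.
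We call $C$ \emph{$m$-connected} if this holds for $t=1$, and \emph{strongly $m$-connected} if it holds for all $t$.

\item\label{d:conn-c} We call $C$ \emph{honestly hyperelliptic} if there is a finite morphism $C\to\PP^1$ of degree $2$.

\item\label{d:conn-d} We denote by $q(C):=\dim_kR_2/R_1R_1$ the number of quadratic generators of $R$.

\end{enumerate}
\end{dfn}

\begin{rmk}
If $C$ lies on a smooth surface, then all subcurves are Gorenstein and $\mu_C(B)=B\cdot(C-B)$ by adjunction.
In this case all notions in Definition~\ref{d:conn}.\eqref{d:conn-b} agree with the classical one.
\end{rmk}

The following two results frame our problem.
Only the first one is used in our proofs.

\begin{thm}\label{t:CFHR}
Let $C$ be a $3$-connected Gorenstein curve which is not honestly hyperelliptic.
Then $\omega_C$ is very ample.
\end{thm}

\begin{proof}
See \cite[Thm.~3.6]{CFHR99}.
\end{proof}

\begin{thm}\label{t:FT}
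Let $C$ be a $3$-connected curve with $p_a(C)\ge3$ which is not honestly hyperelliptic.
Suppose that $C$ lies on a smooth surface or is reduced with planar singularities.
Then $R(C)$ is generated in degree one.
\end{thm}

\begin{proof}
See \cite[Thm.~3.3]{FT14}.
\end{proof}

\subsection{Kernel bundles}\label{s:ker}

For the rest of the paper, $Y$ is a smooth connected curve of genus $g\ge1$, and $L$ is a line bundle on $Y$ with $\deg L\ge2g+1$.
We set $V:=H^0(Y,L)$ and define the \emph{kernel bundle} $M$ by the exact sequence
\begin{equation}\label{e:M}
0\to M\to V\otimes\OO_Y\to L\to0.
\end{equation}
The \emph{gonality} $\gon(Y)\ge2$ is the least degree of a non-trivial globally generated line bundle on $Y$.
The methods in this subsection are standard and go back to Green and Lazarsfeld (see \cite{Laz89}).

\begin{rmk}\label{r:M}\
\begin{enumerate}[label=(\alph*), ref=\alph*]
\item\label{r:M-a} By \eqref{e:M}, $H^0(M)=0$ and $\det M\cong L^{-1}$, and $M^\vee$ is globally generated.
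\item\label{r:M-b} The Koszul complex gives a surjection $\bigwedge^2V\otimes\OO_Y\to M\otimes L$.
Hence $M\otimes L^d$ is globally generated for all $d\ge1$.
\end{enumerate}
\end{rmk}

Serre duality expresses multiplication by $V$ in terms of maps out of $M$.

\begin{lem}\label{l:mult}
For any vector bundle $F$ on $Y$, the cokernel of
\[
V\otimes H^0(F^\vee\otimes\omega_Y)\to H^0(F^\vee\otimes\omega_Y\otimes L)
\]
is dual to the cokernel of $V^*\otimes H^0(F)\to\Hom(M,F)$.
\end{lem}

\begin{proof}
By \eqref{e:M}, the first cokernel is the kernel of $H^1(M\otimes F^\vee\otimes\omega_Y)\to V\otimes H^1(F^\vee\otimes\omega_Y)$.
This map is Serre dual to the second one.
\end{proof}

\begin{lem}\label{l:pencil}
There is a sum $D=p_1+\dots+p_d$ of $d:=\deg L-g-1$ distinct points such that $A:=L(-D)$ is globally generated, $h^0(A)=2$, and $H^1(A)=H^1(\OO_Y(D))=0$.
\end{lem}

\begin{proof}
Since $d\ge g$, the map $Y^d\to\Pic^d(Y)$ is surjective.
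For a general $D$ the points $p_i$ are thus distinct, and $\OO_Y(D)$ and $A$ avoid any given closed subsets of dimension less than $g$ in $\Pic^d(Y)$ and $\Pic^{g+1}(Y)$.

If $H^1(\OO_Y(D))\ne0$, then $\OO_Y(D)\cong\omega_Y(-D')$ with $D'$ effective of degree at most $g-2$.
If $H^1(A\otimes\OO_Y(-p))\ne0$ for some $p\in Y$, then $A\cong\omega_Y(p-D')$ with $D'$ effective of degree $g-2$.
Both conditions define closed subsets of dimension less than $g$, so neither holds.
The claim follows from the Riemann--Roch theorem.
\end{proof}

\begin{prp}\label{p:M}
Let $n\ge1$.
\begin{enumerate}[label=(\alph*), ref=\alph*]
\item\label{p:M-a} Any subsheaf $0\ne G\subset M^{\oplus n}$ satisfies $\deg G\le-\gon(Y)$.
\item\label{p:M-b} Any subsheaf $G\subset(M^\vee)^{\oplus n}$ satisfies $\deg G\le2\rk G$.
In particular, $\Hom(M,P)=0$ for any line bundle $P$ with $\deg P\le-3$.
\item\label{p:M-c} The map $V^*\to\Hom(M,\OO_Y)$ is bijective.
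\end{enumerate}
\end{prp}

\begin{proof}
Choose $D$ and $A$ as in Lemma~\ref{l:pencil}.
Then there is an exact sequence
\begin{equation}\label{e:A}
0\to A^{-1}\to H^0(A)\otimes\OO_Y\to A\to0.
\end{equation}

\eqref{p:M-a} We may assume that $G$ is a subbundle.
Then $G^\vee$, and hence $\det G^\vee$, is globally generated by Remark~\ref{r:M}.\eqref{r:M-a}.
If $\det G^\vee$ were trivial, then sections forming a basis of $G^\vee$ at one point would form a basis everywhere.
So $G$ would be trivial, which contradicts $H^0(M)=0$.
Thus, $\deg G^\vee\ge\gon(Y)$.

\eqref{p:M-b} Tensor \eqref{e:A} with $L$.
Since $H^1(L\otimes A^{-1})=H^1(\OO_Y(D))=0$, the map $V\otimes H^0(A)\to H^0(L\otimes A)$ is surjective.
With $H^1(A)=0$ and \eqref{e:M}, it follows that $H^1(M\otimes A)=0$ or, dually, $H^0(M^\vee\otimes\omega_Y\otimes A^{-1})=0$.
As $\deg(\omega_Y\otimes A^{-1})=g-3$, we obtain
\[
0\ge\chi(G\otimes\omega_Y\otimes A^{-1})=\deg G-2\rk G.
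\]
For the particular claim, note that a non-zero map $M\to P$ embeds $P^{-1}$ into $M^\vee$.

\eqref{p:M-c} The map is injective since $H^0(L^{-1})=0$.
The sequence $0\to A\to L\to L|_D\to0$ is exact on global sections, and its terms are globally generated.
Taking kernels of the three evaluation maps yields an exact sequence
\[
0\to A^{-1}\to M\to\bigoplus_{i=1}^d\OO_Y(-p_i)\to0.
\]
Since $g\ge1$, we have $h^0(\OO_Y(p_i))=1$.
Dualizing thus gives $h^0(M^\vee)\le d+2=\dim V$.
\end{proof}

\section{Quadratic thickenings}

In this section, we attach a Gorenstein curve to a self-dual vector bundle on $Y$.
We describe its subcurves and the generators of its canonical ring in terms of this bundle.
In addition to the notation of \S\ref{s:ker}, we set
\[
N:=\omega_Y\otimes L^{-1},\qquad e:=-\deg N=\deg L-2g+2\ge3.
\]

\subsection{Construction}

The algebras in the following definition are the classical graded Gorenstein algebras of socle degree two.
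Families of them also appear in \cite{HJNY22}.

\begin{dfn}\label{d:thick}
Let $Q\ne0$ be a vector bundle on $Y$ with a symmetric pairing $\beta\colon Q\otimes Q\to N$ which is \emph{perfect}, that is, which induces an isomorphism $Q\cong Q^\vee\otimes N$.
We equip
\[
\A:=\OO_Y\oplus Q\oplus N
\]
with the multiplication
\[
(f,u,v)\cdot(f',u',v'):=(ff',\ fu'+f'u,\ fv'+f'v+\beta(u,u')).
\]
This is a commutative $\OO_Y$-algebra, graded by the \emph{weights} $0,1,2$ of its summands.
We call $C:=\Spec_Y\A$ the \emph{quadratic thickening} of $Y$ by $Q$, and denote by $\pi\colon C\to Y$ the projection.
\end{dfn}

\begin{exa}\label{x:hyp}
For any vector bundle $F\ne0$ on $Y$, the bundle $F\oplus(F^\vee\otimes N)$ carries the perfect symmetric pairing $\beta((u,\varphi),(u',\varphi'))=\varphi(u')+\varphi'(u)$.
We call it the \emph{hyperbolic bundle} of $F$.
\end{exa}

\begin{lem}\label{l:gor}
Let $C$ be the quadratic thickening of $Y$ by $Q$.
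\begin{enumerate}[label=(\alph*), ref=\alph*]
\item\label{l:gor-a} The scheme $C$ is an irreducible Gorenstein curve with $C_{\mathrm{red}}=Y$ and $\omega_C\cong\pi^*L$.
\item\label{l:gor-b} We have $2p_a(C)-2=(\rk Q+2)\deg L$.
\item\label{l:gor-c} The curve $C$ is not honestly hyperelliptic.
\item\label{l:gor-d} The curve $C$ lies on a smooth projective variety of dimension $\rk Q+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi$ is finite and flat and $Q\oplus N$ is a nilpotent ideal, $C$ is a curve with $C_{\mathrm{red}}=Y$.
Multiplication followed by the projection $\A\to N$ is a perfect pairing on $\A$.
It gives an isomorphism of $\A$-modules $\A\cong\cHom_{\OO_Y}(\A,N)$.
By duality for the finite morphism $\pi$,
\[
\pi_*\omega_C\cong\cHom_{\OO_Y}(\A,\omega_Y)\cong\A\otimes L.
\]
This proves \eqref{l:gor-a}, and \eqref{l:gor-b} follows since $\deg\omega_C=2p_a(C)-2$.

The degree of any finite morphism $C\to\PP^1$ is a multiple of the generic length $\rk Q+2\ge3$ of $C$, which proves \eqref{l:gor-c}.
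Finally, $\A$ is generated by $Q$ since $\beta$ is surjective.
So $C$ embeds into $\Spec_Y\Sym Q$, and hence into the projective bundle compactifying it.
This proves \eqref{l:gor-d}.
\end{proof}

\subsection{Subcurves}

By self-duality of $Q$, the connectedness inequalities are bounds on the degrees of subbundles.

\begin{prp}\label{p:sub}
Let $C$ be the quadratic thickening of $Y$ by $Q$.
Then there is a bijection
\begin{align*}
\{\text{subbundles of }Q\}&\to\{\text{subcurves }B\subsetneq C\},\\
G&\mapsto B_G:=\Spec_Y\bigl(\A/(G^\perp\oplus N)\bigr).
\end{align*}
The generic type of $B_G$ is $\max\{1,\rk G\}$, and
\begin{equation}\label{e:mu}
\mu_C(B_G)=e-(2\deg G+e\rk G).
\end{equation}
\end{prp}

\begin{proof}
Subcurves $B\subsetneq C$ correspond to ideals $0\ne\I\subsetneq\A$ such that $\A/\I$ is locally free over $\OO_Y$.
Let $\zeta$ be the generic point of $Y$.
The Artinian local ring $\A_\zeta$ has maximal ideal $Q_\zeta\oplus N_\zeta$ and one-dimensional socle $N_\zeta$.
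Hence $N_\zeta\subset\I_\zeta\subset Q_\zeta\oplus N_\zeta$.
As $\I$ is a subbundle of $\A$, it follows that $\I=F\oplus N$ for a subbundle $F\subset Q$.
Conversely, any such subsheaf is an ideal.
Since $\beta$ is perfect, $F=G^\perp$ for a unique subbundle $G\subset Q$, and $Q/F\cong G^\vee\otimes N$.
This proves the bijection and shows that
\[
\pi_*\OO_{B_G}\cong\OO_Y\oplus(G^\vee\otimes N),
\]
where the second summand is an ideal of square zero.
The claim on the generic type follows.

By Lemma~\ref{l:gor}.\eqref{l:gor-a} and the Riemann--Roch theorem,
\begin{align*}
\mu_C(B_G)
&=\bigl(\chi(L)+\chi(\OO_Y)\bigr)+\bigl(\chi(G^\vee\otimes\omega_Y)+\chi(G^\vee\otimes N)\bigr)\\
&=e-(2\deg G+e\rk G).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{c:ss}
The quadratic thickening of $Y$ by $Q$ is strongly $e$-connected if and only if $Q$ is semistable.
\end{cor}

\begin{proof}
Since $Q\cong Q^\vee\otimes N$, the slope of $Q$ is $-e/2$.
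Now apply equation~\eqref{e:mu}.
\end{proof}

\subsection{Canonical rings}

The following theorem determines the generators of the canonical ring.

\begin{thm}\label{t:gen}
Let $C$ be the quadratic thickening of $Y$ by $Q$, and suppose that $H^0(Q)=0$.
Then $R:=R(C)$ is generated over $R_0=k$ in degrees one and two, and
\[
R_2/R_1R_1\cong\Hom(M,Q)^*.
\]
In particular, $R$ is generated in degree one if and only if $\Hom(M,Q)=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:gor}.\eqref{l:gor-a}, the ring $R$ is bigraded by degree and weight, with
\[
R_{d,0}=H^0(L^d),\quad R_{d,1}=H^0(Q\otimes L^d),\quad R_{d,2}=H^0(N\otimes L^d).
\]
In particular, $R_0=k$ and $R_{1,0}=V$.
Set $F_0:=N$, $F_1:=Q$, and $F_2:=\OO_Y$.
Using $Q\cong Q^\vee\otimes N$, we can write
\[
R_{d,w}=H^0\bigl((F_w\otimes L^{1-d})^\vee\otimes\omega_Y\bigr).
\]
By Lemma~\ref{l:mult}, the space $R_{d+1,w}/VR_{d,w}$ is thus dual to
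\[
T_{d,w}:=\coker\bigl(V^*\otimes H^0(F_w\otimes L^{1-d})\to\Hom(M,F_w\otimes L^{1-d})\bigr).
\]
We compute these spaces for $d\ge1$.

The line bundles $N\otimes L^{1-d}$ for $d\ge1$ and $L^{1-d}$ for $d\ge2$ have degree at most $-3$.
By Proposition~\ref{p:M}.\eqref{p:M-b}, $T_{d,0}=0$ for $d\ge1$ and $T_{d,2}=0$ for $d\ge2$.
By Proposition~\ref{p:M}.\eqref{p:M-c}, also $T_{1,2}=0$.

For $d\ge2$ the bundle $M\otimes L^{d-1}$ is globally generated by Remark~\ref{r:M}.\eqref{r:M-b}.
Since $H^0(Q)=0$, it has no non-zero map to $Q$, and hence $T_{d,1}=0$.
Again since $H^0(Q)=0$, we have $T_{1,1}=\Hom(M,Q)$.

It follows that $R_{d+1}=VR_d$ for $d\ge2$, and that $R_1R_1$ contains $R_{2,0}$ and $R_{2,2}$.
The part of weight one of $R_1R_1$ is $R_{1,0}R_{1,1}=VR_{1,1}$.
Therefore, $R_2/R_1R_1=R_{2,1}/VR_{1,1}\cong T_{1,1}^*$.
\end{proof}

\section{Counterexamples}

This section contains our main results.
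We first construct strongly $3$-connected curves for which Noether's theorem fails, and we deform one of them to a smooth curve.
Then we turn to arbitrary connectedness.

\subsection{Strongly $3$-connected curves}\label{s:ell}

In this subsection and the next, let $g=1$ and $\deg L=3$.
Then $e=3$, the bundle $M$ has rank $2$ and degree $-3$, and we identify
\[
N=L^{-1}=\det M.
\]
By Proposition~\ref{p:M}.\eqref{p:M-a}, all line subbundles of $M$ have degree at most $-2$.
So $M$ is stable, and $\Hom(M,M)=k$.

\begin{dfn}\label{d:Cn}
Let $W$ be a vector space of dimension $n\ge1$ with a non-degenerate bilinear form $\psi$ such that $\psi(w,w')=-\psi(w',w)$.
Such a form exists if $n$ is even or $\chr k=2$.
Then
\[
\beta(u\otimes w,u'\otimes w'):=\psi(w,w')\,u\wedge u'
\]
is a perfect symmetric pairing on $M\otimes W$ with values in $N$.
We denote by $C_n$ the quadratic thickening of $Y$ by $M\otimes W$.
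\end{dfn}

\begin{thm}\label{t:ell}
Let $n\ge1$ be even, or let $n\ge1$ be arbitrary and $\chr k=2$.
\begin{enumerate}[label=(\alph*), ref=\alph*]
\item\label{t:ell-a} The curve $C_n$ is an irreducible strongly $3$-connected Gorenstein curve of genus $3n+4$.
It is not honestly hyperelliptic, and $\omega_{C_n}$ is very ample.
\item\label{t:ell-b} We have $q(C_n)=n$.
In particular, $R(C_n)$ is not generated in degree one.
\item\label{t:ell-c} If $\chr k=2$, then $C_1$ is a local complete intersection in a smooth projective threefold.
\end{enumerate}
\end{thm}

\begin{proof}
The bundle $M\otimes W$ is semistable of rank $2n$.
So \eqref{t:ell-a} follows from Lemma~\ref{l:gor}, Corollary~\ref{c:ss}, and Theorem~\ref{t:CFHR}.
Since $H^0(M\otimes W)=0$ and $\Hom(M,M\otimes W)=W$, part~\eqref{t:ell-b} follows from Theorem~\ref{t:gen}.

For $n=1$, a local basis $a,b$ of $M\otimes W$ satisfies $\beta(a,a)=\beta(b,b)=0$, and $\beta(a,b)$ generates $N$.
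Hence $\A\cong\OO_Y[a,b]/(a^2,b^2)$ locally on $Y$.
With Lemma~\ref{l:gor}.\eqref{l:gor-d}, this proves \eqref{t:ell-c}.
\end{proof}

The failure of Noether's theorem for $C_2$ can also be seen by counting quadrics.

\begin{exa}
Let $x_0,x_1,x_2$ be a basis of $V$.
The dual basis gives a basis $s_0,s_1,s_2$ of the sections of $M^\vee\cong M\otimes L$.
It satisfies $\sum_ix_is_i=0$ and, up to a common scalar, $s_i\wedge s_j=\sum_l\varepsilon_{ijl}x_l$, where $\varepsilon$ is the alternating symbol.
Let $y_i$ and $z_i$ be the copies of $s_i$ given by a basis of $W$, and let $w$ be a suitable generator of $H^0(N\otimes L)=k$.
These ten sections embed $C_2$ into $\PP^9$, and the image lies on the $30$ linearly independent quadrics
\[
\sum_ix_iy_i,\quad\sum_ix_iz_i,\quad y_iy_j,\quad z_iz_j,\quad y_iz_j-\sum_l\varepsilon_{ijl}x_lw,\quad y_iw,\quad z_iw,\quad w^2.
\]
A projectively normal canonical curve of genus $10$ lies on only $55-27=28$ independent quadrics.
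\end{exa}

Within a flat family of strongly $3$-connected thickenings, Noether's theorem may hold for some members and fail for others.

\begin{exa}
For $\xi\in\Pic^0(Y)$, the hyperbolic bundle of $M\otimes\xi$ is $(M\otimes\xi)\oplus(M\otimes\xi^{-1})$.
It is semistable, so it defines a strongly $3$-connected curve $C$ of genus $10$.
A non-zero map $M\to M\otimes\xi^{\pm1}$ is an isomorphism by stability and forces $\xi^2\cong\OO_Y$.
By Theorem~\ref{t:gen}, $R(C)$ is generated in degree one if $\xi^2\not\cong\OO_Y$, whereas $q(C)=2$ for $\xi=\OO_Y$.
\end{exa}

\subsection{Smoothing}\label{s:smooth}

Keep the notation of \S\ref{s:ell}, and suppose that $\chr k=0$.
We realize $C_2$ as a linear section of a bundle of cones over the Segre threefold
\[
\Sigma:=\PP^1\times\PP^1\times\PP^1\subset\PP^7,
\]
and then move the section.
The use of $\Sigma$ to construct covers of degree six goes back to Casnati~\cite{Cas12}.

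Consider the graded $\OO_Y$-algebra
\[
\cS:=\bigoplus_{j\ge0}\cS_j,\qquad\cS_j:=\Sym^jM\otimes\Sym^jM\otimes\Sym^jM^\vee.
\]

\begin{rmk}\label{r:S}\
\begin{enumerate}[label=(\alph*), ref=\alph*]

\item\label{r:S-a} Each fiber $\cS(p)$ is the homogeneous coordinate ring of $\Sigma$.
This is a Gorenstein ring of dimension $4$ with Hilbert series $(1+4z+z^2)/(1-z)^4$ (see \cite[Ch.~4]{GW78}).

\item\label{r:S-b} Since $\chr k=0$, each $\cS_j$ is a direct summand of a tensor product of semistable bundles.
It is therefore semistable of slope $-3j/2$ (see \cite[Thm.~3.1.4]{HL10}).

\item\label{r:S-c} Since $M$ is stable of rank $2$ and odd degree, $\cEnd(M)\cong\bigoplus_\eta\eta$, where $\eta$ runs through the four line bundles with $\eta^2\cong\OO_Y$ (see \cite[Lem.~22]{Ati57}).

\end{enumerate}
\end{rmk}

\begin{lem}\label{l:sop}
There is a subbundle $K\subset\cS_1$ with $K\cong M^{\oplus2}\cong\cS_1/K$ such that any basis of $K(p)$ is a system of parameters of $\cS(p)$, for all $p\in Y$.
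\end{lem}

\begin{proof}
Each summand in Remark~\ref{r:S}.\eqref{r:S-c} gives a non-zero map $M\otimes\eta\to M$, which is an isomorphism by stability.
This yields an isomorphism
\begin{equation}\label{e:S1}
M\otimes k^4\cong\bigoplus_\eta M\otimes\eta\cong M\otimes\cEnd(M)=\cS_1.
\end{equation}
We show that $K:=M\otimes\Lambda$ has the required property for a general plane $\Lambda\subset k^4$.

First fix a point $p\in Y$ and bases of the lines $\eta(p)$.
The above maps then give a basis $(g_\eta)_\eta$ of $\End(M(p))$ consisting of invertible elements.
As $\Hom(\eta\otimes\eta',\cEnd(M))$ is one-dimensional, $g_\eta g_{\eta'}$ is proportional to $g_{\eta\otimes\eta'}$, and $g_{\OO_Y}$ is a scalar.
For $\eta\not\cong\OO_Y$ we have $\tr g_\eta=0$ since $\Hom(\eta,\OO_Y)=0$.
So the basis $(g_\eta)_\eta$ is orthogonal for the trace form.
At $p$, the isomorphism~\eqref{e:S1} sends $u\otimes\mathbf{e}_\eta$ to $g_\eta^{-1}(u)\otimes g_\eta$, where $(\mathbf{e}_\eta)_\eta$ is the standard basis of $k^4$.

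A point of $\Sigma$ is given by a linear form $\alpha\otimes\tr(h\,\cdot\,)$ on $\cS_1(p)$, where $0\ne\alpha\in M(p)^*$ and $h\in\End(M(p))$ has rank one.
The space $K(p)$ vanishes at this point if and only if $\Lambda$ lies in the kernel of
\[
\theta\colon k^4\to M(p)^*,\quad\mathbf{e}_\eta\mapsto\tr(hg_\eta)\,\alpha\circ g_\eta^{-1}.
\]
Set $J:=\{\eta\mid\tr(hg_\eta)\ne0\}$.
By orthogonality, $h$ lies in the span of the $g_\eta$ with $\eta\in J$.
Since $h$ has rank one, $|J|\ge2$ and, in particular, $\theta\ne0$.

Suppose that $\theta$ has rank one.
Then $\alpha$ is an eigenvector of the transpose of $g_{\eta\otimes\eta'}$ for all $\eta,\eta'\in J$.
For $\eta\ne\eta'$ this element is not a scalar, which leaves finitely many possibilities for the line $k\alpha$.
If $|J|\ge3$, then all four $g_\eta$ occur in this way, which is impossible since they span $\End(M(p))$.
So $|J|=2$, and $h$ lies in one of six pencils spanned by invertible elements.
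This leaves finitely many possibilities for the line $kh$.

Thus, $\ker\theta$ has dimension $2$ outside a finite subset of $\Sigma$, where it has dimension $3$.
The planes contained in some $\ker\theta$ therefore form a family of dimension at most $3$ in a Grassmannian of dimension $4$.
For a general $\Lambda$, any basis of $K(p)$ is then a system of parameters of $\cS(p)$.

By Remark~\ref{r:S}.\eqref{r:S-a}, the map $K\otimes\cS_2\to\cS_3$ is now surjective at $p$, so its image has full rank.
As in Remark~\ref{r:S}.\eqref{r:S-b}, its source is semistable of slope $-9/2$.
The image thus has slope at least $-9/2$, which is the slope of $\cS_3$.
Hence the map is surjective at all points of $Y$, and the claim follows.
\end{proof}

\begin{lem}\label{l:section}
With $K$ as in Lemma~\ref{l:sop}, $\cS$ is locally free of rank $6$ over $\Sym K$, and
\[
\Spec_Y(\cS/K\cS)\cong C_2.
\]
\end{lem}

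\begin{proof}
By Remark~\ref{r:S}.\eqref{r:S-a} and Lemma~\ref{l:sop}, each $\cS(p)$ is free over $\Sym K(p)$, and $\cS(p)/K(p)\cS(p)$ is a graded Gorenstein algebra with Hilbert function $(1,4,1)$.
Hence the graded parts of $\cS/K\cS$ are vector bundles, and local homogeneous lifts of their bases form a basis of $\cS$ over $\Sym K$.
Moreover,
\[
\cS/K\cS=\OO_Y\oplus(M\otimes W)\oplus N',
\]
where $\dim W=2$, $N'$ is a line bundle, and multiplication is a perfect symmetric pairing on $M\otimes W$ with values in $N'$.

The Koszul complex gives an exact sequence
\[
0\to{\textstyle\bigwedge^2}K\to K\otimes\cS_1\to\cS_2\to N'\to0.
\]
Since $\det K\cong N^2$ and $\det\cS_1\cong N^4$, the determinants of its first three terms are $N^6$, $N^{32}$, and $N^{27}$.
It follows that $N'\cong N^{27-32+6}=N$.

The space $\Hom(M\otimes M,N)\cong\Hom(M,M)$ is spanned by the wedge product.
So the pairing is of the form in Definition~\ref{d:Cn} for some bilinear form $\psi$ on $W$.
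This form is skew-symmetric and non-degenerate because the pairing is symmetric and perfect.
On a plane such a form is unique up to isomorphism.
\end{proof}

\begin{thm}\label{t:smooth}
Suppose that $\chr k=0$.
Then there is a flat projective morphism $f\colon X\to T$ to an open neighborhood $T$ of $0\in\mathbb{A}^1$ such that $X_0\cong C_2$, all other fibers are smooth and connected, and $\omega_{X/T}$ is relatively very ample.

In particular, $C_2\subset\PP^9$ is a flat limit of smooth canonical curves.
All fibers of $f$ are strongly $3$-connected and not honestly hyperelliptic, but $\Sym^2f_*\omega_{X/T}\to f_*\omega_{X/T}^2$ is not surjective.
\end{thm}

\begin{proof}
Set $Z:=\Spec_Y\cS$, let $E:=\Spec_Y\Sym K$ be the total space of $K^\vee$, and consider $U:=H^0(K^\vee)$ as an affine space.
By Lemma~\ref{l:section}, $Z\to E$ is finite and flat, and the preimage of the zero section is $C_2$.
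The scheme $Z$ is smooth away from the vertices of its fibers over $Y$, and these lie over the zero section of $E$.

By Remark~\ref{r:M}.\eqref{r:M-a}, $K^\vee$ is globally generated, so the evaluation $Y\times U\to E$ is a smooth morphism.
Set
\[
\X:=Z\times_E(Y\times U).
\]
Then $\X\to Z$ is smooth, and $\X\to Y\times U$ is finite and flat.
In particular, $\X\to U$ is flat and projective with fiber $C_2$ over $0$.
Since $\rk K^\vee>\dim Y$, a general section $u\in U$ vanishes nowhere.
Hence the preimage in $\X$ of a dense open subset of $U$ is smooth.
By generic smoothness, the general fiber of $\X\to U$ is smooth.

Let $f$ be the restriction of this family to a neighborhood $T$ of $0$ on a general line through $0\in U$.
We have $h^0(\OO_{C_2})=1$ by Theorem~\ref{t:gen}.
After shrinking $T$, all other fibers are thus smooth and connected.
All fibers are then Gorenstein of genus $10$ with $h^1(\omega)=1$ and $h^1(\omega^2)=0$.
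So $f_*\omega_{X/T}$ and $f_*\omega_{X/T}^2$ are locally free and commute with base change.
Since $\omega_{C_2}$ is very ample, $\omega_{X/T}$ is relatively very ample after shrinking $T$ again.
The smooth fibers have no strict subcurves, and the particular claims follow from Theorem~\ref{t:ell}.
\end{proof}

\subsection{Highly connected curves}

We return to arbitrary $Y$, $L$, and $k$.
By Proposition~\ref{p:sub}, subcurves of bounded generic type only detect subbundles of $Q$ of bounded rank.
On a curve of large gonality, such subbundles of $M$ are very negative, although $M$ itself has slope greater than $-2$.

\begin{thm}\label{t:high}
Let $m\ge4$ and $n,t\ge1$.
Suppose that $2\gon(Y)\ge tm$ and $\deg L=2g-2+m$.
Let $C$ be the quadratic thickening of $Y$ by the hyperbolic bundle of $M^{\oplus n}$.
Then $C$ is an irreducible Gorenstein curve which is $m$-connected up to type $t$ and not honestly hyperelliptic, $\omega_C$ is very ample, and $q(C)\ge n$.
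\end{thm}

\begin{proof}
Here $e=m$ and $Q=M^{\oplus n}\oplus(M^\vee\otimes N)^{\oplus n}$ (see Example~\ref{x:hyp}).
Let $G\subset Q$ be a subbundle of rank at most $t$.
Set $G':=G\cap M^{\oplus n}$, and let $G''\cong G/G'$ be the image of $G$ in $(M^\vee\otimes N)^{\oplus n}$.
If $G'\ne0$, then Proposition~\ref{p:M}.\eqref{p:M-a} gives
\[
2\deg G'+m\rk G'\le-2\gon(Y)+mt\le0.
\]
By Proposition~\ref{p:M}.\eqref{p:M-b}, $\deg G''\le(2-m)\rk G''$, and hence
\[
2\deg G''+m\rk G''\le(4-m)\rk G''\le0.
\]
It follows that $2\deg G+m\rk G\le0$.
By Proposition~\ref{p:sub}, $C$ is $m$-connected up to type $t$.
By Lemma~\ref{l:gor}, it is an irreducible Gorenstein curve and not honestly hyperelliptic.
So $\omega_C$ is very ample by Theorem~\ref{t:CFHR}.

Finally, $H^0(Q)=0$ by Remark~\ref{r:M}.\eqref{r:M-a} and Proposition~\ref{p:M}.\eqref{p:M-b}.
Theorem~\ref{t:gen} then yields $q(C)=\dim\Hom(M,Q)\ge n$.
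\end{proof}

\begin{cor}\label{c:high}
Over any algebraically closed field and for any $m,n,t\ge1$, there is an irreducible Gorenstein curve with very ample canonical bundle which is $m$-connected up to type $t$ and whose canonical ring needs at least $n$ generators of degree two.
\end{cor}

\begin{proof}
We may assume that $m\ge4$.
Let $Y$ be a smooth plane curve of degree $d\ge3$.
Any effective divisor of degree at most $d-2$ on $Y$ imposes independent conditions on the sections of $\omega_Y=\OO_Y(d-3)$.
Hence $\gon(Y)\ge d-1$ by the Riemann--Roch theorem.
Now apply Theorem~\ref{t:high} with $2(d-1)\ge tm$.
\end{proof}

We finish by noting that the number $3$ in Theorem~\ref{t:ell} is the limit of our construction, at least in characteristic zero.
We make no claim about other strongly $4$-connected curves.

\begin{rmk}
Suppose that $\chr k=0$, and let $C$ be a strongly $4$-connected quadratic thickening of $Y$ by $Q$.
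Applying equation~\eqref{e:mu} in ranks $0$ and $1$ gives $e\ge4$ and $H^0(Q)=0$.
The bundle $M$ is semistable (see \cite[Thm.~1.2]{But94}) of slope $-\deg L/(\deg L-g)>-2$.
If $G$ is the saturation of the image of a non-zero map $M\to Q$, then $\deg G>-2\rk G$, and hence
\[
\mu_C(B_G)<4-(e-4)(\rk G-1)\le4.
\]
This is a contradiction.
So $\Hom(M,Q)=0$, and $R(C)$ is generated in degree one by Theorem~\ref{t:gen}.
\end{rmk}

\begin{thebibliography}{CFHR99}

\bibitem[Ati57]{Ati57}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BE95]{BE95}
Dave Bayer and David Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. \textbf{347} (1995), no.~3, 719--756.

\bibitem[But94]{But94}
David~C. Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. \textbf{39} (1994), no.~1, 1--34.

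\bibitem[Cas12]{Cas12}
Gianfranco Casnati, \emph{Covers of algebraic varieties {VI}. {A}nglo-{A}merican covers and $(1,3)$-polarized abelian surfaces}, J. Korean Math. Soc. \textbf{49} (2012).

\bibitem[CFHR99]{CFHR99}
Fabrizio Catanese, Marco Franciosi, Klaus Hulek, and Miles Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999), 185--220.

\bibitem[Fra13]{Fra13}
Marco Franciosi, \emph{On the canonical ring of curves and surfaces}, Manuscripta Math. \textbf{140} (2013), 573--596.

\bibitem[FT14]{FT14}
Marco Franciosi and Elisa Tenni, \emph{The canonical ring of a $3$-connected curve}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{25} (2014), 37--51.

\bibitem[GM22]{GM22}
Edson~Martins Gagliardi and Renato~Vidal Martins, \emph{Max {N}oether theorem for singular curves}, arXiv:2202.09349, 2022.

\bibitem[GW78]{GW78}
Shiro Goto and Keiichi Watanabe, \emph{On graded rings, {I}}, J. Math. Soc. Japan \textbf{30} (1978), no.~2, 179--213.

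\bibitem[HJNY22]{HJNY22}
Marc Hoyois, Joachim Jelisiejew, Denis Nardin, and Maria Yakerson, \emph{Hermitian {K}-theory via oriented {G}orenstein algebras}, J. Reine Angew. Math. \textbf{793} (2022), 105--142.

\bibitem[HL10]{HL10}
Daniel Huybrechts and Manfred Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, Cambridge, 2010.

\bibitem[KM09]{KM09}
Steven~L. Kleiman and Renato~Vidal Martins, \emph{The canonical model of a singular curve}, Geom. Dedicata \textbf{139} (2009), 139--166.

\bibitem[Laz89]{Laz89}
Robert Lazarsfeld, \emph{A sampling of vector bundle techniques in the study of linear series}, Lectures on Riemann surfaces (Trieste, 1987), World Scientific, Teaneck, NJ, 1989, pp.~500--559.

\end{thebibliography}

\end{document}
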